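\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{definition}
\newtheorem{exam}[lem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\g}{\mathfrak g}
\newcommand{\Uq}{\mathbf U}
\newcommand{\Uu}{\widetilde{\mathbf U}}
\newcommand{\Ui}{\widetilde{\mathbf U}^\imath}
\newcommand{\bN}{\mathbf N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
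\newcommand{\CC}{\mathfrak C}
\newcommand{\Tb}{\mathbf T}
\newcommand{\TT}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\br}{\mathbf r}
\newcommand{\tk}{\tilde k}
\newcommand{\tih}{\tilde h}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\DD}{\Delta^{\mathrm D}}
\newcommand{\Ds}{\Delta^{\sigma}}
\newcommand{\gTh}{\grave\Theta}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\qn}[1]{\langle #1\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\title[Exact compatibility of Drinfeld presentations]
{Exact compatibility of Drinfeld presentations for quasi-split affine quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a quasi-split quantum symmetric pair of untwisted affine type, with involution fixing the affine node, we construct a triangular twist which conjugates the coproduct of the series $\Theta_i(z)$ into a product of Drinfeld--Cartan series. The factorization and coproduct congruences of Li and Prze\'zdziecki, known in split classical types and in type $\mathsf{AIII}$, thereby become exact identities, valid in every type. We show that the twist is the first factor in a Khoroshkin--Tolstoy factorization of the tensor $K$-matrix, compute the abelian factor, and identify the twisted coaction with the Drinfeld coaction. As applications, the $K$-matrix is meromorphic on finite dimensional modules when $|q|\ne1$, and its partial traces give the boundary $q$-characters.
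\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The representation theory of a quantum loop algebra $\Uq=U_q(L\g)$ draws on two presentations at once. Tensor products are defined in the Drinfeld--Jimbo generators, whereas Drinfeld polynomials and $q$-characters \cite{FR} are read off from the commuting series $\phi_i^\pm(z)$ of the new Drinfeld presentation. The two are linked by the factorization of the universal $R$-matrix into two triangular factors and an abelian one \cite{KT1,Da}. A triangular factor conjugates the standard coproduct into Drinfeld's coproduct, for which the $\phi_i^\pm(z)$ are group-like \cite{KT2,EKP}.

Following work of Baseilhac and Kolb \cite{BK} on the $q$-Onsager algebra, Drinfeld-type presentations have been found for the quasi-split affine $\imath$quantum groups $\Ui$ attached to all involutions $\tau$ of the Dynkin diagram of $\g$ \cite{LW,Z1,LWZ1,LWZ2,LPWZ}. They contain commuting series $\Theta_i(z)$, with renormalized versions $\gTh_i(z)$, and a central element $\CC$. Put
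\[
\Phi_i(z)=K_iK_{\tau i}^{-1}\,\phi_i^-(z^{-1})\,\phi_{\tau i}^+(\CC z),
\]
and let $\Uq_+$ be the span of the elements of positive Drinfeld degree. For the standard embedding one has the \emph{factorization} and \emph{coproduct} congruences
\begin{align}
\gTh_i(z)&\equiv\Phi_i(z) &&\bmod\ \Uq_+[[z]],\label{eq:old1}\\
\Delta(\gTh_i(z))&\equiv\gTh_i(z)\otimes\gTh_i(z) &&\bmod\ (\Ui\otimes\Uq_+)[[z]].\label{eq:old2}
\end{align}
These are due to Prze\'zdziecki \cite{Pr} in split type $\mathsf A$, and to Li and Prze\'zdziecki in split types $\mathsf B,\mathsf C,\mathsf D$ \cite[Theorem 8.1]{LP1} and in type $\mathsf{AIII}$ \cite{LP2}. Each proof is a reduction to rank one based on explicit reduced words. Analogues for twisted Yangians can be found in \cite{KLu,HL}.

Three questions remain. Do the congruences hold in the other types? What is the error term? Do they come from a factorization of the $K$-matrix? The lack of such a factorization is identified in \cite{LP1} as a main obstacle for boundary $q$-characters, and its expected form has recently been described by Appel, Li, Prze\'zdziecki and Vlaar \cite[\S\S1.3--1.4]{ALPV}. We answer all three questions.

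\subsection{Main results}
Let $\g$ be any simple Lie algebra and $\tau$ any diagram automorphism with $\tau^2=\id$. We regard $\Ui$ as a comodule algebra via $\Delta\colon\Ui\to\Ui\otimes\Uq$. Let $\cH\subset\Uq$ be the Drinfeld--Cartan subalgebra, and $\bN^\pm_\circ$ the span of the non-empty products of the generators $x^\pm_{j,k}$.

\begin{ithm}\label{thm:A}
There is an explicit infinite product $\cJ^+\in1+\Ui\hot\bN^+_\circ$ such that, for all $i$,
\[
\Delta(\Theta_i(z))=\cJ^+\,\bigl(\Theta_i(z)\otimes\Phi_i(z)\bigr)\,(\cJ^+)^{-1}.
\]
In particular, \eqref{eq:old1} and \eqref{eq:old2} hold in every quasi-split type, with $\Uq_+$ replaced by its subspace $\cH\bN^+_\circ$.
\end{ithm}

Arbitrary parameters are treated in Corollary \ref{cor:cong}. To our knowledge, the congruences were open in the split types $\mathsf E_6,\mathsf E_7,\mathsf E_8,\mathsf F_4,\mathsf G_2$ and the non-split types $\mathsf D_n,\mathsf E_6$, and the exact identity is new in every type. The fact that the error term is free of the generators $x^-_{j,k}$ is the trigonometric counterpart of \cite[Conjecture 5.2]{KLu}.

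Let $\cK$ be the tensor quasi $K$-matrix, recalled in \S\ref{sec:tensor}. The notation in the next statement is explained in \S\ref{sec:prelim}.

\begin{ithm}\label{thm:B}
We have $\cK=\cJ^+\cK^0\cJ^-$, where $\cJ^-\in1+\Ui\hot\Uq^0\bN^-_\circ$ is a second explicit infinite product and
\begin{equation}\label{eq:K0}
\cK^0=\exp\sum_{m\ge1}\sum_{i\in\I_0}\Bigl(\kappa_iH_{i,m}\otimes\tih_{i,m}
+\CC^m\otimes\Bigl(\frac{\kappa_i}{2}\,h_{\tau i,m}\tih_{i,m}+\frac{\qn{mc_i}}{2m}\,\tih_{i,2m}\Bigr)\Bigr).
\end{equation}
Moreover, $\cJ^+$ is a comodule twist, and $\DD=(\cJ^+)^{-1}\Delta(\cdot)\cJ^+$ satisfies
\begin{equation}\label{eq:DB}
\begin{split}
\DD(B_j(z))={}&1\otimes x_j^-(z^{-1})+B_j(z)\otimes\phi_j^+(z^{-1})\\
&+\tk_j\Theta_{\tau j}(\CC^{-1}z^{-1})\otimes\phi_j^+(z^{-1})\,x^+_{\tau j}(\CC z).
\end{split}
\end{equation}
\end{ithm}

A Drinfeld coaction of the form \eqref{eq:DB} was constructed by Lu and Pan \cite{LuPan}, and again in \cite{ALPV}, where abelian $K$-matrices for it were also obtained. What is new here is its relation to the standard coaction and to the full $K$-matrix. For the $q$-Onsager algebra, with the second leg evaluated on a two-dimensional module, a factorization was found by Baseilhac and Gainutdinov \cite[Theorem 4.13]{BG}.

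\subsection{Proof strategy}
We use neither explicit reduced words nor the earlier rank one factorization formulae.

\emph{Step 1: compare the two braid group actions.} Wang and Zhang \cite{WZ,Z2} showed that the QSP and Lusztig braid operators differ by conjugation with a rank one quasi $K$-matrix. In \S\ref{sec:weak} we transfer this to the coaction.

\emph{Step 2: iterate a translation.} Along the infinite power of a regular dominant translation, the rank one factors multiply to $\cJ^+$. This combines the partial quasi $K$-matrices of Dobson and Kolb \cite{DK} with the method of \cite{KT2}. The twisted coaction $\DD$ then commutes exactly with the translation.

\emph{Step 3: take invariants.} The translation fixes $\Theta_i(z)$, so $\DD(\Theta_i(z))$ has its second leg in $\cH$. One commutation relation and the counit determine it (\S\ref{sec:strong}).

\emph{Step 4: factorize the $K$-matrix.} The middle factor $(\cJ^+)^{-1}\cK(\cJ^-)^{-1}$ is also translation invariant. We compute it in \S\ref{sec:K} from the relation between $B_j(z)$ and $B_{\tau j}(w)$.

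\subsection{Application to $K$-matrices and $q$-characters}
In \S\ref{sec:app} we show that $\cJ^\pm$ act rationally on finite dimensional modules, and that $\cK$ acts meromorphically if $|q|\ne1$. For arbitrary modules, meromorphy is stated as open in \cite[\S1.3]{ALPV}, even for $\mathfrak{sl}_2$. We also recover the boundary $q$-characters of \cite{LP1,LP2} from partial traces of $\cK$, and prove their compatibility with ordinary $q$-characters in all types.

We do not treat Satake diagrams with black nodes, involutions moving the affine node, or twisted affine algebras. Nor do we prove the unitarity relation between the triangular factors anticipated in \cite[\S1.4]{ALPV}.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\C$, and $q\in\C^\times$ is not a root of unity. Several results recalled in this section were published for an indeterminate $q$. As in \cite{LP1,LP2}, we use them for every such $q$; the reader may also take $q$ transcendental. We write $\qn n=q^n-q^{-n}$ and $\bd(z)=\sum_{k\in\Z}z^k$.

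\subsection{Quantum affine algebras}
Let $\I_0$ index the simple roots of $\g$, and let $\I=\I_0\cup\{0\}$. Let $\hQ$ be the root lattice of the untwisted affine algebra, $\hQ_+$ its positive cone and $\delta$ the basic imaginary root. Put $b_{ij}=(\alpha_i,\alpha_j)$, with short roots of square length $2$, and $q_i=q^{b_{ii}/2}$, $\kappa_i=q_i-q_i^{-1}$. The \emph{height} $\hgt\colon\hQ\to\Z$ is the linear form with $\hgt\alpha_i=1$ for $i\in\I_0$ and $\hgt\delta=0$.

The Drinfeld double $\Uu$ is generated by $E_i,F_i$ and commuting invertible elements $K_i,K_i'$ $(i\in\I)$. Conjugation by $K_i$, or by $K_i'^{-1}$, multiplies $E_j$ by $q^{b_{ij}}$ and $F_j$ by $q^{-b_{ij}}$. The other relations are $[E_i,F_j]=\delta_{ij}(K_i-K_i')/\kappa_i$ and the quantum Serre relations. The elements $K_i,K_i'$ are group-like, and
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad\Delta(F_i)=F_i\otimes K_i'+1\otimes F_i.
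\]
Let $\sigma$ be the anti-involution fixing $E_i,F_i$ and exchanging $K_i$ with $K_i'$. The quantum loop algebra $\Uq=\bigoplus_{\mu\in\hQ}\Uq_\mu$ is the quotient by $K_iK_i'=K_\delta=1$. We always project the second leg of $\Delta$ to $\Uq$. Let $\Uq^+$, $\Uq^+_J$ and $\Uq^0$ be generated by all $E_i$, by the $E_i$ with $i\in J$, and by the $K_i^{\pm1}$, respectively. For $y\in\Uq^+$,
\begin{equation}\label{eq:skew}
\kappa_i[y,F_i]=\partial_i(y)K_i-K_i^{-1}\partial_i'(y),
\end{equation}
where the skew derivations $\partial_i$ commute with the $\partial_j'$, and only scalars are killed by all the $\partial_i$ \cite[1.2.13--15, 3.1.6]{Lus}.

The new Drinfeld generators $x^\pm_{i,k}$ and $h_{i,m}$ $(i\in\I_0,\ k\in\Z,\ m\ne0)$ have degrees $\pm\alpha_i+k\delta$ and $m\delta$, with $x^+_{i,0}=E_i$ and $x^-_{i,0}=F_i$ \cite{Be1}. Put
\[
x_i^\pm(z)=\sum_kx^\pm_{i,k}z^k,\qquad
\phi_i^\pm(z)=\sum_k\phi^\pm_{i,k}z^k=K_i^{\pm1}\exp\Bigl(\pm\kappa_i\sum_{m\ge1}h_{i,\pm m}z^{\pm m}\Bigr).
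\]
The matrix $(\qn{mb_{ij}})_{i,j\in\I_0}$ is invertible, so we may define $\tih_{j,m}$ by $m\kappa_ih_{i,m}=\sum_j\qn{mb_{ij}}\tih_{j,m}$. The relations we need are
\begin{equation}\label{eq:Drel}
[\tih_{i,m},x^\pm_{j,k}]=\pm\delta_{ij}x^\pm_{j,k+m},\qquad
[x^+_{i,k},x^-_{j,l}]=\delta_{ij}\frac{\phi^+_{i,k+l}-\phi^-_{i,k+l}}{\kappa_i}.
\end{equation}
Let $\bN^\pm=\C\oplus\bN^\pm_\circ$ be generated by the $x^\pm_{i,k}$. Let $\cH=\Uq^0[h_{i,m}\mid m\ne0]$ and $\cH^+=\C[h_{i,m}\mid m>0]$; these are polynomial rings. Multiplication identifies $\Uq$ with $\bN^\mp\otimes\cH\otimes\bN^\pm$, and $\cH\cap\Uq^+=\cH^+$ \cite{Be1,Be2}.

\subsection{The braid group action}\label{sec:braid}
Let $T_i$ be Lusztig's automorphism $T''_{i,1}$, lifted to $\Uu$ as in \cite[\S2.2]{Z2}. Thus $T_i(E_i)=-F_iK_i'^{-1}$, $T_i(F_i)=-K_i^{-1}E_i$ and $\sigma T_i\sigma=T_i^{-1}$. Together with diagram automorphisms, the $T_i$ define $T_w$ for $w$ in the extended affine Weyl group. By \cite[38.1.6]{Lus},
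\begin{equation}\label{eq:Lus}
y\in\Uq^+,\quad[y,F_i]\in\Uq^+K_i\quad\Longrightarrow\quad T_i(y)\in\Uq^+.
\end{equation}

Let $t_\rho$ be the translation by the sum of the fundamental coweights, so that $t_\rho(\mu)=\mu-\hgt(\mu)\delta$, and put $T_\rho=T_{t_\rho}$. Fix signs $o(i)$, $i\in\I_0$, which differ at adjacent nodes. By \cite{Be1}, $T_\rho$ fixes $\cH$ pointwise and
\begin{equation}\label{eq:Trho}
T_\rho^{-1}(x^\pm_{i,k})=o(i)\,x^\pm_{i,k\pm1}.
\end{equation}
We use the following standard facts on root vectors \cite{Be2,Da}. Here $N\ge1$, $\alpha$ runs over the positive roots of $\g$, and $\pi$ has length zero.
\begin{itemize}
\item[(R$^+$)] If $t_\rho^{-N}=s_{j_1}\cdots s_{j_p}\pi$ is reduced, the vectors $T_{j_1}^{-1}\cdots T_{j_{k-1}}^{-1}(E_{j_k})$ lie in $\Uq^+\cap\bN^+$. Their degrees are the $\alpha+n\delta$ with $0\le n<N\hgt\alpha$, each occurring once.
\item[(R$^-$)] If $t_\rho^{N}=s_{j_1}\cdots s_{j_p}\pi$ is reduced, the vectors $T_{j_1}\cdots T_{j_{k-1}}(E_{j_k})$ lie in $\Uq^+\cap\Uq^0\bN^-$. Their degrees are the $-\alpha+n\delta$ with $0<n\le N\hgt\alpha$, each occurring once.
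\end{itemize}

For $J\subset\I$, let $\cR_J$ be Lusztig's quasi $R$-matrix. It has constant term $1$, and its legs have opposite degrees and are polynomials in the $F_l$ and the $E_l$ $(l\in J)$, respectively. By \cite[4.1.2, 4.2.4]{Lus}, for $y$ in the subalgebra of $\Uu$ attached to $J$,
\begin{equation}\label{eq:R}
\Delta(y)\cR_J=\cR_J(\sigma\otimes\sigma)\Delta(\sigma y),\qquad
(\Delta\otimes\id)(\cR_J)\cR_{J,12}=(\id\otimes\Delta)(\cR_J)\cR_{J,23}.
\end{equation}
If $J$ is of finite type, with longest element $w$, then iterating \cite[37.3.2]{Lus} gives
\begin{equation}\label{eq:RT}
\Delta(T_w^{-1}y)\,\cR_J=\cR_J\,(T_w^{-1}\otimes T_w^{-1})\Delta(y)\qquad(y\in\Uu).
\end{equation}

\subsection{Quantum symmetric pairs of quasi-split affine type}
Extend $\tau$ by $\tau0=0$, and put $c_i=b_{i,\tau i}$. The universal $\imath$quantum group $\Ui\subset\Uu$ is generated by $B_i=F_i+E_{\tau i}K_i'$ and $\tk_i^{\pm1}$, where $\tk_i=K_iK'_{\tau i}$ $(i\in\I)$. It has an anti-involution $\sigma^\imath$ with $\sigma^\imath(B_i)=B_i$ and $\sigma^\imath(\tk_i)=\tk_{\tau i}$ \cite{WZ}. Set $\Ds=(\sigma^\imath\otimes\sigma)\Delta\sigma^\imath$. Then $\Delta(\tk_i)=\Ds(\tk_i)=\tk_i\otimes K_iK_{\tau i}^{-1}$ and
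\begin{equation}\label{eq:coact}
\begin{split}
\Delta(B_i)&=1\otimes F_i+B_i\otimes K_i^{-1}+\tk_{\tau i}\otimes E_{\tau i}K_i^{-1},\\
\Ds(B_i)&=1\otimes F_i+B_i\otimes K_i+\tk_i\otimes K_iE_{\tau i}.
\end{split}
\end{equation}
For $\tau$-stable $J\subset\I$, the \emph{quasi $K$-matrix} $\Upsilon_J$ is a series in the $E_l$ $(l\in J)$ with constant term $1$ and $\tau$-invariant degrees, such that
\begin{equation}\label{eq:Ups}
B_l\Upsilon_J=\Upsilon_J\,\sigma(B_l)\qquad(l\in J);
\end{equation}
see \cite{BW,AV1} and, for this form, \cite[\S2.4]{Z2}. It commutes with all the $\tk_j$. A subscript $i$ in place of $J$ will mean $J=\{i,\tau i\}$.

\subsection{The QSP braid group action}
Let $\br_i$ be the longest element for $\{i,\tau i\}$. Put $\varsigma_j=-q^{-(b_{jj}+c_j)/2}$. Let $\Psi$ be the automorphism of $\Uu$ which fixes $F_j$ and multiplies $E_j,K_j,K_j'$ by $\varsigma_j^{1/2}$, and put $\mathscr T_i=\Psi^{-1}T_{\br_i}\Psi$.

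\begin{thm}[{\cite{WZ}, \cite[Theorems A and D]{Z2}}]\label{thm:WZ}
There are automorphisms $\Tb_i$ of $\Ui$, satisfying the braid relations of the $\br_i$, such that $\sigma^\imath\Tb_i\sigma^\imath=\Tb_i^{-1}$ and
\[
\Tb_i^{-1}(x)\,\Upsilon_i=\Upsilon_i\,\mathscr T_i^{-1}(x)\qquad(x\in\Ui).
\]
\end{thm}

In particular, $\Tb_i$ preserves $\C[\tk_j^{\pm1}\mid j\in\I]$. Since $t_\rho$ commutes with $\tau$, we may fix an expression
\begin{equation}\label{eq:word}
t_\rho^{-1}=\br_{i_1}\cdots\br_{i_\ell}\pi
\end{equation}
in which lengths add and $\pi$ is a diagram automorphism commuting with $\tau$. Put $\Tb_\rho^{-1}=\Tb_{i_1}^{-1}\cdots\Tb_{i_\ell}^{-1}\Tb_\pi$, where $\Tb_\pi$ permutes the generators.

\subsection{The Drinfeld-type presentation}
For $j\in\I_0$, put $B_{j,k}=o(j)^k\Tb_\rho^{-k}(B_j)$ and $B_j(z)=\sum_kB_{j,k}z^k$. These are the usual real root vectors, since the fundamental translations commute and those not attached to $\{j,\tau j\}$ fix $B_j$. The central element $\CC$ is the scalar multiple of $\tk_\delta$ determined by
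\begin{equation}\label{eq:C}
\Tb_\rho^{-1}(\tk_j)=o(j)o(\tau j)\,\CC\,\tk_j\qquad(j\in\I_0).
\end{equation}
It is fixed by $\Tb_\rho$, and $\Delta(\CC)=\CC\otimes1$. Inside a tensor, $\CC$ always belongs to the first leg.

\begin{thm}[\cite{LW,Z1,LWZ1,LWZ2,LPWZ}]\label{thm:Dr}
The imaginary root vectors $H_{i,m}\in\Ui$ $(i\in\I_0,\ m\ge1)$ commute with one another and with the $\tk_j$, and are fixed by $\Tb_\rho$. They satisfy
\begin{equation}\label{eq:HB}
m\kappa_i[H_{i,m},B_{j,k}]=\qn{mb_{ij}}B_{j,k+m}-\qn{mb_{\tau i,j}}\CC^mB_{j,k-m}.
\end{equation}
With $\Theta_i(z)=\exp(\kappa_i\sum_mH_{i,m}z^m)$ and $c=c_j$, one also has
\begin{multline}\label{eq:BB}
(q^cz-w)B_j(z)B_{\tau j}(w)+(q^cw-z)B_{\tau j}(w)B_j(z)\\
=-\kappa_j^{-1}\bd(\CC zw)\bigl((q^cz-w)\tk_j\Theta_{\tau j}(w)+(q^cw-z)\tk_{\tau j}\Theta_j(z)\bigr).
\end{multline}
\end{thm}

Relation \eqref{eq:BB} merges the three cases $c=b_{jj},0,-1$. For $c=0$ it is the usual commutator relation multiplied by $z-w$. We set
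\[
\gTh_i(z)=\frac{1-q^{-c_i}\CC z^2}{1-\CC z^2}\,\Theta_i(z).
\]
In split type, the notation of \cite{LP1} is $\mathbb K_i=-q_i^2\tk_i$, $\CC=\mathbb K_\delta$ and $A_{j,k}=B_{j,k}$.

\section{Auxiliary results}

\subsection{Completions}
Let $\cA$ be the algebra of formal sums $X=\sum_\mu X_\mu$, with $X_\mu\in\Ui\otimes\Uq_\mu$, supported in finitely many translates of $\hQ_+$. Degrees and heights refer to the second leg. For a graded subspace $M\subset\Uq$, let $\Ui\hot M$ be the set of $X\in\cA$ with all $X_\mu\in\Ui\otimes M$. Put
\[
\TT_i=\Tb_i\otimes T_{\br_i},\qquad\TT_\pi=\Tb_\pi\otimes T_\pi,\qquad\bS=\Tb_\rho^{-1}\otimes T_\rho^{-1}.
\]
These operators act on formal sums componentwise, and need not preserve $\cA$. However, if $X$, $Y$ and their images lie in $\cA$, then the image of $XY$ is the product of the images, because each component of a product is a finite sum. We use multiplicativity only in this situation.

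\subsection{Two ways to recognize the Cartan part}

\begin{lem}\label{lem:inv}
If $X\in\cA$ and $\bS(X)=X$, then $X\in\Ui\hot\cH$.
\end{lem}

\begin{proof}
The support of $X$ is bounded below and stable under $\mu\mapsto\mu\pm\hgt(\mu)\delta$. It therefore has height zero, and each finite tensor $X_\mu$ is fixed by $\bS$. By \eqref{eq:Trho}, $T_\rho$ permutes the summands of $\Uq=\bigoplus_{\nu,\nu'}\bN^-_\nu\cH\bN^+_{\nu'}$. The only finite orbit is the summand $\nu=\nu'=0$.
\end{proof}

By \eqref{eq:Drel}, for $f\in\cH$ we have
\begin{equation}\label{eq:shift}
x_j^+(u)f=f^{(j)}(u)\,x_j^+(u),
\end{equation}
where $f^{(j)}(u)\in\cH[u^{\pm1}]$ arises from $f$ by the substitution $K_i\mapsto q^{-b_{ij}}K_i$, $\tih_{i,m}\mapsto\tih_{i,m}-\delta_{ij}u^{-m}$. The inverse substitution does the same for $x_j^-(u)$.

\begin{lem}\label{lem:cent}
If $X\in\Ui\hot\cH$ commutes with $1\otimes E_j$ for all $j\in\I_0$, or with $1\otimes F_j$ for all $j\in\I_0$, then $X\in\Ui\otimes1$.
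\end{lem}

\begin{proof}
It suffices to show that an element $f\in\cH$ commuting with these $E_j$ is a scalar; the other case is symmetric. Write $f^{(j)}(u)-f=\sum_nf_nu^{-n}$. Then $0=[E_j,f]=\sum_nf_nx^+_{j,n}$, so all $f_n$ vanish. Hence $f$ is invariant under the substitution for every $u\in\C^\times$. Comparing two values of $u$, it is invariant under translation of $(\tih_{j,m})_m$ by $(u^{-m}-u'^{-m})_m$. On any finite set of indices $m\ne0$ these vectors span the whole space, so $f\in\Uq^0$. Invariance under $K_i\mapsto q^{-b_{ij}}K_i$ for all $j$ now forces $f\in\C$.
\end{proof}

\subsection{A parabolic version of Lusztig's criterion}

\begin{lem}\label{lem:par}
Let $M$ be the space of $y\in\Uq^+$ with $[y,F_l]\in\Uq^+K_l$ for $l=i,\tau i$. Then $T_{\br_i}(M)\subset\Uq^+$.
\end{lem}

\begin{proof}
For $\tau i=i$ this is \eqref{eq:Lus}. Otherwise call the two nodes $1,2$, and write $[y,F_l]=y_lK_l$ for $y\in M$. By \eqref{eq:skew}, $M=\ker\partial_1'\cap\ker\partial_2'$ and $y_l\in M$. Also $T_1(M)\subset\Uq^+$ by \eqref{eq:Lus}.

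If $c_i=0$, then $[T_1y,F_2]=T_1(y_2)K_2$, so $T_2T_1y\in\Uq^+$. If $c_i=-1$, then $T_1^{-1}F_2=F_1F_2-qF_2F_1$, and
\[
[y,T_1^{-1}F_2]=q[y_1,F_2]K_1+(F_1y_2-q^2y_2F_1)K_2\in MK_1K_2+(F_1M+MF_1)K_2.
\]
Applying $T_1$ gives $[T_1y,F_2]\in\Uq^+K_2$, so $T_2T_1(M)\subset\Uq^+$. Finally, $T_2T_1F_2=F_1$ gives $[T_2T_1y,F_1]=T_2T_1(y_2)K_1\in\Uq^+K_1$, whence $T_1T_2T_1y\in\Uq^+$.
\end{proof}

\section{Weak compatibility}\label{sec:weak}

In this section we compare the two braid group actions and construct the twists.

\subsection{Tensor $K$-matrices}\label{sec:tensor}
The next result is known \cite{BW,Ko,AV2}. We include the argument of \cite{BW}, since we need the universal version.

\begin{pro}\label{pro:K}
For $\tau$-stable $J\subset\I$, there is a unique $\cK_J\in\Ui\hot\Uq_J^+$ with constant term $1$ such that $\Delta(B_l)\cK_J=\cK_J\Ds(B_l)$ for all $l\in J$. It equals
\begin{equation}\label{eq:Kdef}
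\cK_J=\Delta(\Upsilon_J)\,\cR_J\,(\Upsilon_J^{-1}\otimes1).
\end{equation}
It commutes with all $\Delta(\tk_j)$ and is fixed by $\sigma^\imath\otimes\sigma$. Its component of degree $\alpha_l$, $l\in J$, is $-\kappa_lB_l\otimes E_l$.
\end{pro}

\begin{proof}
Define $\cK_J$ by \eqref{eq:Kdef}, in the completion of $\Uu\otimes\Uq$ for the grading in which $E_l\otimes1$ and $1\otimes E_l$ have degrees $1$ and $2$. Each factor commutes with $\Delta(\tk_j)$, and the intertwining relation follows from \eqref{eq:Ups} and \eqref{eq:R}. By \eqref{eq:coact}, its part of degree $\mu-\alpha_l$ reads
\begin{align*}
[1\otimes F_l,\cK_{J,\mu}]={}&\cK_{J,\mu-\alpha_l}(B_l\otimes K_l)-(B_l\otimes K_l^{-1})\cK_{J,\mu-\alpha_l}\\
&+\cK_{J,\mu'}(\tk_l\otimes K_lE_{\tau l})-(\tk_{\tau l}\otimes E_{\tau l}K_l^{-1})\cK_{J,\mu'},
\end{align*}
where $\mu'=\mu-\alpha_l-\alpha_{\tau l}$. By \eqref{eq:skew}, the map $y\mapsto([F_l,y])_{l\in J}$ is injective on $\Uq^+_{J,\mu}$ for $\mu\ne0$. Induction on $\mu$ therefore gives uniqueness, and shows that $\cK_{J,\mu}\in\Ui\otimes\Uq^+_{J,\mu}$. Taking $\mu=\alpha_l$ gives the last claim. The anti-involution $\sigma^\imath\otimes\sigma$ exchanges $\Delta(B_l)$ and $\Ds(B_l)$, so it fixes $\cK_J$ by uniqueness.
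\end{proof}

We write $\cK=\cK_\I$. Thus $\Delta(x)\cK=\cK\Ds(x)$ for all $x\in\Ui$. By uniqueness, $\TT_\pi(\cK)=\cK$ and $\TT_\pi(\cK_i)=\cK_{\pi i}$.

\begin{pro}\label{pro:braid}
For $i\in\I$ and $x\in\Ui$,
\begin{align}
\Delta(\Tb_i^{-1}x)\,\cK_i&=\cK_i\,\TT_i^{-1}(\Delta x),\label{eq:br1}\\
\cK_i\,\Ds(\Tb_ix)&=\TT_i(\Ds x)\,\cK_i.\label{eq:br2}
\end{align}
\end{pro}

\begin{proof}
On generators one checks that $\Delta\Psi=(\Psi\otimes\id)\Delta$. Moreover, $\Psi\otimes\id$ fixes $\cR_i$. Hence \eqref{eq:RT} gives $\Delta(\mathscr T_i^{-1}x)\cR_i=\cR_i(\mathscr T_i^{-1}\otimes T_{\br_i}^{-1})\Delta(x)$. Now use Theorem \ref{thm:WZ} twice, the second time in the first leg:
\[
\Delta(\Tb_i^{-1}x)\cK_i
=\Delta(\Upsilon_i)\,\cR_i\,(\mathscr T_i^{-1}\otimes T_{\br_i}^{-1})(\Delta x)\,(\Upsilon_i^{-1}\otimes1)
=\cK_i\,\TT_i^{-1}(\Delta x).
\]
To obtain \eqref{eq:br2}, replace $x$ by $\sigma^\imath x$ and apply $\sigma^\imath\otimes\sigma$.
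\end{proof}

\subsection{The twists}
Extend the sequence in \eqref{eq:word} to all $k\in\Z$ by $i_{k+\ell}=\pi(i_k)$, and put
\[
\cK_{[k]}=\begin{cases}
\TT_{i_1}^{-1}\cdots\TT_{i_{k-1}}^{-1}(\cK_{i_k})&\text{if }k\ge1,\\[2pt]
\TT_{i_0}\TT_{i_{-1}}\cdots\TT_{i_{k+1}}(\cK_{i_k})&\text{if }k\le0.
\end{cases}
\]
Expanding each $\br_{i_k}$ into simple reflections gives reduced words for the powers of $t_\rho^{\mp1}$. The second leg of $\cK_{[k]}$ lies in the algebra generated by the root vectors belonging to the block $\br_{i_k}$. By (R$^\pm$), these root vectors lie in $\Uq^+$ and their degrees tend to infinity with $|k|$. So the products
\[
\cJ^+=\cK_{[1]}\cK_{[2]}\cK_{[3]}\cdots,\qquad\cJ^-=\cdots\cK_{[-2]}\cK_{[-1]}\cK_{[0]}
\]
converge in $\Ui\hot\Uq^+$, and
\begin{equation}\label{eq:supp}
\cJ^+\in1+\Ui\hot\bN^+_\circ,\qquad\cJ^-\in1+\Ui\hot\Uq^0\bN^-_\circ.
\end{equation}
Put $P^+=\cK_{[1]}\cdots\cK_{[\ell]}$ and $P^-=\cK_{[1-\ell]}\cdots\cK_{[0]}$. Periodicity of the sequence gives
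\begin{equation}\label{eq:per}
\cJ^+=P^+\,\bS(\cJ^+),\qquad\cJ^-=\bS^{-1}(\cJ^-)\,P^-.
\end{equation}
By \eqref{eq:br1}, $\TT_i$ preserves the algebra generated by the $\Delta(\tk_j^{\pm1})$. Hence $\cJ^\pm$ commute with this algebra. Define an algebra homomorphism
\[
\DD\colon\Ui\to\cA,\qquad\DD(x)=(\cJ^+)^{-1}\Delta(x)\,\cJ^+.
\]

\begin{thm}\label{thm:weak}
For all $x\in\Ui$, we have $\DD(\Tb_\rho^{-1}x)=\bS(\DD x)$.
\end{thm}

\begin{proof}
Iterating \eqref{eq:br1} along \eqref{eq:word} gives $\Delta(\Tb_\rho^{-1}x)P^+=P^+\bS(\Delta x)$. By \eqref{eq:per},
\[
\DD(\Tb_\rho^{-1}x)=\bS(\cJ^+)^{-1}\,\bS(\Delta x)\,\bS(\cJ^+)=\bS(\DD x).\qedhere
\]
\end{proof}

\section{Strong compatibility}\label{sec:strong}

We can now prove Theorem \ref{thm:A}.

\begin{thm}\label{thm:strong}
For all $i\in\I_0$ and $m\ge1$,
\begin{equation}\label{eq:DH}
\DD(H_{i,m})=H_{i,m}\otimes1-1\otimes h_{i,-m}+\CC^m\otimes h_{\tau i,m}.
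\end{equation}
Equivalently, $\Delta(\Theta_i(z))=\cJ^+(\Theta_i(z)\otimes\Phi_i(z))(\cJ^+)^{-1}$.
\end{thm}

\begin{proof}
Since $\Tb_\rho$ fixes $H_{i,m}$, Theorem \ref{thm:weak} and Lemma \ref{lem:inv} show that $\DD(H_{i,m})\in\Ui\hot\cH$. For $j\in\I_0$, \eqref{eq:coact} and \eqref{eq:supp} show that $\DD(B_j)$ equals $1\otimes F_j$ plus terms of height $\ge0$. Applying powers of $\bS$ and using \eqref{eq:Trho}, we get
\[
\DD(B_{j,k})=1\otimes x^-_{j,-k}+(\text{terms of height}\ge0).
\]
Apply $\DD$ to \eqref{eq:HB} with $k=0$, and take the part of height $-1$:
\[
m\kappa_i[\DD(H_{i,m}),1\otimes F_j]=\qn{mb_{ij}}\,1\otimes x^-_{j,-m}-\qn{mb_{\tau i,j}}\,\CC^m\otimes x^-_{j,m}.
\]
By \eqref{eq:Drel}, the element $Z=-1\otimes h_{i,-m}+\CC^m\otimes h_{\tau i,m}$ satisfies the same equations. Lemma \ref{lem:cent} gives $\DD(H_{i,m})-Z\in\Ui\otimes1$. To identify this difference, apply $\id\otimes\varepsilon$, where $\varepsilon$ is the counit. This map kills $Z$ and sends $\cJ^+$ to $1$, so it sends the difference to $H_{i,m}$. This proves \eqref{eq:DH}, and the second formula follows by exponentiation.
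\end{proof}

Let $\xi$ be a homomorphism from $\Ui$ to a commutative algebra, and put $\eta_\xi=(\xi\otimes\id)\Delta$. Then
\[
\eta_\xi(B_j)=F_j+\xi(\tk_{\tau j})E_{\tau j}K_j^{-1}+\xi(B_j)K_j^{-1},
\]
so these maps are the embeddings with parameters. Call $\xi$ \emph{standard} if $\xi(B_j)=0$ and $\xi(\tk_j)=\xi(\tk_{\tau j})$ for all $j\in\I$. In the image of $\eta_\xi$, we read $\CC$ as $\xi(\CC)$.

\begin{cor}\label{cor:cong}
For every $\xi$, with $\cJ_\xi=(\xi\otimes\id)(\cJ^+)$,
\[
\eta_\xi(\gTh_i(z))=\xi(\gTh_i(z))\;\cJ_\xi\,\Phi_i(z)\,\cJ_\xi^{-1}.
\]
Modulo terms whose $\Uq$-leg lies in $\cH\bN^+_\circ$,
\[
\Delta(\gTh_i(z))\equiv\gTh_i(z)\otimes\Phi_i(z),\qquad\eta_\xi(\gTh_i(z))\equiv\xi(\gTh_i(z))\,\Phi_i(z).
\]
If $\xi$ is standard, then $\xi(\gTh_i(z))=1$. Hence \eqref{eq:old1} and \eqref{eq:old2} hold.
\end{cor}

\begin{proof}
The identity is the image of Theorem \ref{thm:strong} under $\xi\otimes\id$. The congruences follow from \eqref{eq:supp}, since $\cH\bN^+_\circ$ is an ideal in $\cH\bN^+$.

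Let $\xi$ be standard, and put $C=\xi(\CC)$ and $f_j(z)=\xi(\gTh_j(z))$. The algebra $\Ui$ is $\hQ$-graded, with $B_j$ in degree $\alpha_j$ and $\tk_j$ in degree $\alpha_j+\alpha_{\tau j}$. The map $\xi$ vanishes in degrees outside $(1+\tau)\hQ$. It thus kills $B_{j,k}$ and $H_{j,1}$, whose degrees are $\alpha_j+k\delta$ and $\delta$. Now \eqref{eq:BB} gives
\[
(1-Cz^2)\bigl(f_j(z)-f_{\tau j}(C^{-1}z^{-1})\bigr)=0.
\]
So the coefficients $e_n$ of the second factor satisfy $e_{n+2}=Ce_n$. As $e_0=e_1=0$, they all vanish, and $f_j=1$.
\end{proof}

In split type, the choice $\xi(B_j)=s_j$, $\xi(\mathbb K_j)=\mathbb K_j$ recovers \cite[Theorem 8.1]{LP1}, whose map $\Delta_{\mathbf s}$ is $(\eta_\xi\otimes\id)\Delta$.

\section{Factorization of the $K$-matrix}\label{sec:K}

This section contains the proof of Theorem \ref{thm:B}. Until \eqref{eq:K0} has been established, we \emph{define}
\[
\cK^0=(\cJ^+)^{-1}\,\cK\,(\cJ^-)^{-1}\in\Ui\hot\Uq^+.
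\]

\subsection{The middle factor is abelian}

\begin{lem}\label{lem:flip}
For $i\in\I$, we have $\TT_i(\cK_i^{-1}\cK)=\cK\cK_i^{-1}$.
\end{lem}

\begin{proof}
By Proposition \ref{pro:K}, $X=\cK_i^{-1}\cK$ commutes with $\Ds(B_l)$ for $l=i,\tau i$. By \eqref{eq:coact}, $[X,1\otimes F_l]\in\Ui\hot\Uq^+K_l$. Lemma \ref{lem:par} then shows that $X'=\TT_i(X)$ lies in $\Ui\hot\Uq^+$. For $x\in\Ui$, \eqref{eq:br1} gives
\[
\TT_i^{-1}(\Delta(\Tb_ix))\,X=\cK_i^{-1}\Delta(x)\cK=X\,\Ds(x).
\]
Apply $\TT_i$, multiply by $\cK_i$ on the right, and use \eqref{eq:br2}. The result is
\[
\Delta(\Tb_ix)\,X'\cK_i=X'\cK_i\,\Ds(\Tb_ix).
\]
By the uniqueness in Proposition \ref{pro:K}, $X'\cK_i=\cK$.
\end{proof}

\begin{pro}\label{pro:ab}
We have $\bS(\cK^0)=\cK^0$, and $\cK^0\in\Ui\hot\cH^+$.
\end{pro}

\begin{proof}
Put $P_n=\cK_{[1]}\cdots\cK_{[n]}$, $R_0=1$ and $R_n=\TT_{i_n}(R_{n-1})\cK_{i_n}$. All these lie in $\Ui\hot\Uq^+$, since our word is reduced. We claim that
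\[
\TT_{i_n}\cdots\TT_{i_1}(P_n^{-1}\cK)=\cK R_n^{-1}.
\]
Indeed, by induction, $\TT_{i_{n-1}}\cdots\TT_{i_1}$ sends $P_n^{-1}\cK$ to $(\cK_{i_n}^{-1}\cK)R_{n-1}^{-1}$, and Lemma \ref{lem:flip} gives the claim. Take $n=\ell$ and apply $\TT_\pi^{-1}$, which sends $R_\ell$ to $P^-$. We obtain $\bS^{-1}((P^+)^{-1}\cK)=\cK(P^-)^{-1}$. By \eqref{eq:per},
\begin{align*}
\bS^{-1}(\cK^0)&=\bS^{-1}\bigl(\bS(\cJ^+)^{-1}\cdot(P^+)^{-1}\cK\cdot(\cJ^-)^{-1}\bigr)\\
&=(\cJ^+)^{-1}\cdot\cK(P^-)^{-1}\cdot\bS^{-1}(\cJ^-)^{-1}=\cK^0.
\end{align*}
The second statement follows from Lemma \ref{lem:inv} and $\cH\cap\Uq^+=\cH^+$.
\end{proof}

A decomposition into factors of the shapes in \eqref{eq:supp} and Proposition \ref{pro:ab} is unique, as one sees by comparing heights. So $\cJ^\pm$ do not depend on the choice of \eqref{eq:word}.

\subsection{Explicit computation}
By \eqref{eq:shift}, for $j\in\I_0$,
\begin{equation}\label{eq:G}
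\cK^0\,(1\otimes x_j^+(u))\,(\cK^0)^{-1}=G_j(u)\,(1\otimes x_j^+(u)),
\end{equation}
where $G_j(u)=\cK^0\cdot(\cK^0)^{(j)}(u)^{-1}$ is a power series in $u^{-1}$ with coefficients in $\Ui\hot\cH^+$.

\begin{lem}\label{lem:three}
The series $\DD(B_j(z))$ is the sum of the following three terms, of heights $-1$, $0$ and $1$:
\begin{gather*}
Y_j^-(z)=1\otimes x_j^-(z^{-1}),\qquad Y_j^0(z)=B_j(z)\otimes\phi_j^+(z^{-1}),\\
Y_j^+(z)=(\tk_j\otimes K_j)\,G_{\tau j}(\CC z)\,(1\otimes x^+_{\tau j}(\CC z)).
\end{gather*}
\end{lem}

\begin{proof}
First consider $\DD(B_j)$. We already know that its lowest part is $1\otimes F_j$. On the other hand,
\begin{equation}\label{eq:other}
\DD(x)=\cK^0\cJ^-\Ds(x)(\cJ^-)^{-1}(\cK^0)^{-1}\qquad(x\in\Ui).
\end{equation}
By \eqref{eq:coact} and \eqref{eq:supp}, the highest part of $\DD(B_j)$ is therefore $\cK^0(\tk_j\otimes K_jE_{\tau j})(\cK^0)^{-1}$, of height $1$. Note that $\cK^0$ commutes with $\Delta(\tk_j)$ and with $1\otimes\Uq^0$, hence with $\tk_j\otimes K_j$.

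For the middle part we need the height one part $\cJ^+_{(1)}$ of $\cJ^+$. By (R$^+$), the only degrees of height one in $P^+$ are the $\alpha_l$ with $l\in\I_0$. In the product $\cK=P^+\bS(\cJ^+)\cK^0\cJ^-$, all non-zero degrees of the last three factors involve $\alpha_0$. Hence $P^+_{\alpha_l}=\cK_{\alpha_l}=-\kappa_lB_l\otimes E_l$, and \eqref{eq:per} gives
\[
\cJ^+_{(1)}=-\sum_{l\in\I_0}\sum_{k\ge0}\kappa_l\,B_{l,k}\otimes x^+_{l,k}.
\]
By \eqref{eq:Drel}, the height zero part of $\DD(B_j)$ is
\[
B_j\otimes K_j^{-1}+[1\otimes F_j,\cJ^+_{(1)}]=\sum_{k\ge0}B_{j,k}\otimes\phi^+_{j,k}.
\]
Finally, $\DD(B_{j,k})=o(j)^k\bS^k\DD(B_j)$ by Theorem \ref{thm:weak}. The lemma follows from \eqref{eq:Trho}, \eqref{eq:C} and $\bS(\cK^0)=\cK^0$.
\end{proof}

\begin{pro}\label{pro:G}
We have $G_j(u)=\Theta_j(u^{-1})\otimes K_{\tau j}^{-1}\phi^+_{\tau j}(\CC u^{-1})$. Consequently, \eqref{eq:DB} and \eqref{eq:K0} hold.
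\end{pro}

\begin{proof}
Let $G_j'(u)$ be the claimed value and $D_j=G_j-G_j'$. Let $\mathsf p\colon\Uq\to\cH$ be the projection along $\bN^-_\circ\Uq+\Uq\bN^+_\circ$. We apply $\DD$, and then $\id\otimes\mathsf p$, to \eqref{eq:BB}. We work modulo $\Ui\hot\Uq^0\cH^+$, that is, modulo terms free of the $h_{l,-m}$ with $m>0$.

On the left, products $Y^0Y^0$ are such terms, and $\mathsf p$ kills all other products except those of type $Y^+Y^-$. By \eqref{eq:Drel},
\[
(\id\otimes\mathsf p)\bigl(Y_j^+(z)Y^-_{\tau j}(w)\bigr)\equiv-\kappa_j^{-1}\bd(\CC zw)\,(\tk_j\otimes K_j)\,G_{\tau j}(w^{-1})\,(1\otimes\phi^-_{\tau j}(w^{-1})).
\]
On the right, Theorem \ref{thm:strong} gives
\[
\DD(\tk_j\Theta_{\tau j}(w))=(\tk_j\otimes K_j)\,G'_{\tau j}(w^{-1})\,(1\otimes\phi^-_{\tau j}(w^{-1})).
\]
Both formulae remain valid after exchanging $(j,z)$ with $(\tau j,w)$. Therefore
\begin{multline*}
\bd(\CC zw)\Bigl((q^cz-w)(\tk_j\otimes K_j)D_{\tau j}(w^{-1})(1\otimes\phi^-_{\tau j}(w^{-1}))\\
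+(q^cw-z)(\tk_{\tau j}\otimes K_{\tau j})D_j(z^{-1})(1\otimes\phi^-_j(z^{-1}))\Bigr)\equiv0.
\end{multline*}
View $\cH$ as a polynomial ring over $\Uq^0\cH^+$, take the coefficient of $h_{\tau j,-m}$, and put $z=\CC^{-1}w^{-1}$. We get
\[
a(w)\,w^m+b(w)\,\CC^{-m}w^{-m}=0\qquad\text{for all }m\ge1.
\]
Here $a(w)$ is an invertible constant times $(q^c\CC^{-1}w^{-1}-w)D_{\tau j}(w^{-1})$, so its exponents are bounded below. The exponents of $b(w)$ are bounded above, and neither series depends on $m$. Taking $m$ large gives $a=0$, so $D_{\tau j}=0$. This proves the first claim, and \eqref{eq:DB} follows from Lemma \ref{lem:three}.

Let $L$ be the exponent in \eqref{eq:K0}; its terms commute with one another. Its quadratic part is $\sum_{m,i,l}\frac{\qn{mb_{\tau i,l}}}{2m}\CC^m\otimes\tih_{i,m}\tih_{l,m}$, with coefficients symmetric in $i,l$. Under $\tih_{j,m}\mapsto\tih_{j,m}-u^{-m}$, the terms in $u^{-2m}$ coming from the quadratic and linear parts cancel, and we find
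\[
L-L^{(j)}(u)=\kappa_j\sum_{m\ge1}\bigl(H_{j,m}\otimes1+\CC^m\otimes h_{\tau j,m}\bigr)u^{-m}=\log G_j(u).
\]
Thus $e^L$ also satisfies \eqref{eq:G}. Hence $e^{-L}\cK^0$ commutes with $1\otimes E_j$ for all $j\in\I_0$. It has constant term $1$, so it equals $1$ by Lemma \ref{lem:cent}.
\end{proof}

\subsection{The twist equation}
Define $\cR^+$ in the same way as $\cJ^+$, with $\cR_i$ and $T_{\br_i}\otimes T_{\br_i}$ in place of $\cK_i$ and $\TT_i$. This is the triangular factor of the $R$-matrix which relates the standard and Drinfeld coproducts of $\Uq$ \cite{KT2,EKP}. The following proposition completes the proof of Theorem \ref{thm:B}.

\begin{pro}
In the algebra $\prod_{\nu\in\hQ_+}\cA\otimes\Uq^+_\nu$,
\[
(\Delta\otimes\id)(\cJ^+)\,\cJ^+_{12}=(\id\otimes\Delta)(\cJ^+)\,\cR^+_{23}.
\]
\end{pro}

\begin{proof}
Each component of either side involves only finitely many factors. So it suffices to prove the identity for the finite products $P$ and $Q$ attached to an arbitrary reduced word in the $\br_i$. For a single letter, \eqref{eq:Kdef} gives
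\begin{align*}
(\Delta\otimes\id)(\cK_i)\cK_{i,12}&=(\Delta\otimes\id)\Delta(\Upsilon_i)\cdot(\Delta\otimes\id)(\cR_i)\cR_{i,12}\cdot(\Upsilon_i^{-1}\otimes1\otimes1),\\
(\id\otimes\Delta)(\cK_i)\cR_{i,23}&=(\id\otimes\Delta)\Delta(\Upsilon_i)\cdot(\id\otimes\Delta)(\cR_i)\cR_{i,23}\cdot(\Upsilon_i^{-1}\otimes1\otimes1),
\end{align*}
and these agree by \eqref{eq:R}. In general, write $P=\cK_i\TT_i^{-1}(P')$ and $Q=\cR_i(T_{\br_i}^{-1}\otimes T_{\br_i}^{-1})(Q')$, and put $\mathsf T=\TT_i^{-1}\otimes T_{\br_i}^{-1}$. By \eqref{eq:br1} and \eqref{eq:RT},
\begin{align*}
(\Delta\otimes\id)(\TT_i^{-1}P')\,\cK_{i,12}&=\cK_{i,12}\,\mathsf T\bigl((\Delta\otimes\id)P'\bigr),\\
(\id\otimes\Delta)(\TT_i^{-1}P')\,\cR_{i,23}&=\cR_{i,23}\,\mathsf T\bigl((\id\otimes\Delta)P'\bigr).
\end{align*}
In particular, these images under $\mathsf T$ lie in our completion. It follows that
\begin{align*}
(\Delta\otimes\id)(P)P_{12}&=(\Delta\otimes\id)(\cK_i)\cK_{i,12}\cdot\mathsf T\bigl((\Delta\otimes\id)(P')P'_{12}\bigr),\\
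(\id\otimes\Delta)(P)Q_{23}&=(\id\otimes\Delta)(\cK_i)\cR_{i,23}\cdot\mathsf T\bigl((\id\otimes\Delta)(P')Q'_{23}\bigr),
\end{align*}
and we conclude by induction on the length of the word.
\end{proof}

\section{Application to $K$-matrices and $q$-characters}\label{sec:app}

Let $V$ be a finite dimensional $\Ui$-module on which $\CC$ acts by a scalar $C$. Let $W$ be a finite dimensional $\Uq$-module of type $1$. By \cite{FR}, the joint generalized eigenvalues of $\cH$ on $W$ are labelled by monomials in variables $Y_{i,a}^{\pm1}$. A factor $Y_{i,a}$ contributes $(q_i^m-q_i^{-m})a^m/m$ to the eigenvalue of $\kappa_ih_{i,m}$, for every $m\ne0$, and $q_i$ to that of $K_i$. The sum of these monomials is the $q$-character $\chi_q(W)$.

\subsection{Rationality and meromorphy}
For $X\in\cA$, let $X(u)\in\End(V\otimes W)((u))$ be its action after the components of degree $\beta+n\delta$, with $\beta$ in the root lattice of $\g$, have been multiplied by $u^n$.

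\begin{thm}\label{thm:mer}
The series $\cJ^\pm(u)$ are expansions of rational functions. If $|q|\ne1$, then $\cK^0(u)$ and $\cK(u)$ converge near $0$ and extend meromorphically to $\C$.
\end{thm}

\begin{proof}
For the first claim we adapt an argument of \cite{GTLW}. The eigenvalues of the $h_{i,-m}$ $(m>0)$ determine the monomial, and hence the weight. So some finite sum $\mathsf h=\sum t_{i,m}h_{i,-m}$ has disjoint spectra on distinct weight spaces of $W$. Put $D=\sum t_{i,m}u^mH_{i,m}$. By \eqref{eq:DH}, $\DD(D)$ acts as a polynomial $D_0(u)=-1\otimes\mathsf h+O(u)$. Hence $\ad D_0(u)$ is invertible over $\C(u)$ on $\End V\otimes(\End W)_\beta$ for each weight $\beta\ne0$.

The element $\Delta(D)$ acts as $D_0(u)+\sum_{\gamma>0}D_\gamma(u)$, with $D_\gamma(u)$ a Laurent polynomial of weight $\gamma$. In weight $\beta$, the equation $\Delta(D)\cJ^+=\cJ^+\DD(D)$ reads
\[
[D_0(u),\cJ^+_\beta(u)]=-\sum_{\gamma>0}D_\gamma(u)\cJ^+_{\beta-\gamma}(u).
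\]
By induction on $\beta$, $\cJ^+(u)$ is rational. Since $\cK^0$ commutes with $\DD(D)$, \eqref{eq:other} gives $\cJ^-\Ds(D)=\DD(D)\cJ^-$, and the same argument applies to $\cJ^-(u)$.

It remains to treat $\cK^0(u)$; compare \cite{GTL,ALPV}. It is well known that $\phi_j^+(z)$ is rational on $W$. The series $\Theta_j(z)$ is rational on $V$ as well. Indeed, by \eqref{eq:HB} with $m=1$ and the minimal polynomial of $\ad H_{j,1}$ on $\End V$, some non-zero Laurent polynomial $p(z)$ kills $B_j(z)$. It then kills the coefficient of $w^0$ in \eqref{eq:BB}. So $p(z)(q^cC^{-1}z^{-1}-z)\Theta_j(z)$ equals a series with exponents bounded above, and is a Laurent polynomial.

Restrict to a joint generalized eigenspace of the $H_{i,m}\otimes1$ and $1\otimes h_{i,m}$ $(m\ge1)$. They generate a commutative local algebra with nilpotent maximal ideal $\mathfrak m$. Let $\cE$ be the set of sequences $f(m)$ in this algebra for which $\exp\sum_mf(m)z^m/m$ is rational. These are exactly the sequences
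\[
f(m)=\sum_an_aa^m+m\,g(m),
\]
where the sum is finite, $n_a\in\Z$, and $\sum_mg(m)z^m$ is rational with coefficients in $\mathfrak m$. This description shows that $\cE$ is a ring, closed under $f\mapsto\frac12(f(m)^2+f(2m))$. It contains $m\kappa_iH_{i,m}$ and $m\kappa_ih_{i,m}$.

Let $\widehat\cE$ consist of the sequences which, for every $\epsilon>0$, differ from an element of $\cE$ by $O(\epsilon^m)$. It is a ring closed under the same operation. For $f\in\widehat\cE$, the series $\exp\sum_mf(m)z^m/m$ is meromorphic on $\C$, since on every disc it is a rational function times a holomorphic one.

As $2|b_{ij}|<b_{ii}+b_{jj}$ for distinct $i,j\in\I_0$, the integral Laurent polynomial $\det(x^{b_{ij}}-x^{-b_{ij}})$ has extreme coefficients $\pm1$. Expand its inverse in $x$ or $x^{-1}$, according as $|q|<1$ or $|q|>1$, and put $x=q^m$. This shows that $\det(\qn{mb_{ij}})^{-1}\in\widehat\cE$, so $\tih_{i,m}\in\widehat\cE$. Finally, \eqref{eq:K0} says that $\cK^0(u)=\exp\sum_m(f_1(m)u^m+f_2(m)u^{2m})/m$, where
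\begin{align*}
f_1(m)&=\sum_im\kappa_iH_{i,m}\otimes\tih_{i,m},\\
f_2(m)&=C^m\Bigl(\sum_{i<l}\qn{mb_{\tau i,l}}\,\tih_{i,m}\tih_{l,m}+\sum_i\qn{mc_i}\,\frac{\tih_{i,m}^2+\tih_{i,2m}}2\Bigr).
\end{align*}
Both sequences lie in $\widehat\cE$.
\end{proof}

If $V$ is given by a character $\xi$, then $(\xi\otimes\id)(\cK)$ is the quasi $K$-matrix of the coideal subalgebra $\eta_\xi(\Ui)$. Up to conventions and a Cartan factor, it is the universal $K$-matrix of \cite{AV1}. Theorems \ref{thm:B} and \ref{thm:mer} thus give its factorization into two rational triangular factors and a meromorphic abelian one.

\subsection{Boundary $q$-characters}
Up to normalization, the boundary $q$-character of \cite{LP1,LP2} is
\[
\chi_q^\imath(V)=(\Tr_V\otimes\id)\exp\sum_{i,m}\kappa_iH_{i,m}\otimes\tih_{i,m}.
\]
It lies in the completion of $\cH^+$ and records the joint spectrum of the $\Theta_i(z)$ on $V$. Put $\mathsf Y_{i,a}=\exp\sum_{m\ge1}\frac{q_i^m-q_i^{-m}}ma^m\tih_{i,m}$. Let $\mathsf p'\colon\Uq\to\cH$ be the projection along $\bN^+_\circ\Uq+\Uq\bN^-_\circ$.

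\begin{cor}
In every quasi-split type, the following hold.
\begin{enumerate}
\item $(\Tr_V\otimes\mathsf p')(\cK)=\Omega\cdot\chi_q^\imath(V)$, where $\Omega$ is an invertible series which depends on $V$ only through $C$.
\item $\chi_q^\imath(V\otimes W)=\chi_q^\imath(V)\cdot\psi(\chi_q(W))$, where $\psi$ is the ring homomorphism sending $Y_{i,a}$ to $\mathsf Y_{\tau i,Ca}\mathsf Y_{i,a^{-1}}^{-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:supp}, $(\id\otimes\mathsf p')(\cK)=\cK^0$. So (1) follows from \eqref{eq:K0}, with $\Omega$ the exponential of the terms containing $\CC$. For (2), filter $W$ by height. By Theorem \ref{thm:strong}, the $H_{i,m}$ preserve the induced filtration of $V\otimes W$, and act on the associated graded space by \eqref{eq:DH}. It remains to insert the eigenvalues of $h_{i,-m}$ and $h_{\tau i,m}$.
\end{proof}

\begin{exam}
Let $\g=\mathfrak{sl}_2$ and let $\xi$ be a standard character. Write $[n]=\qn n/\qn1$. We have $\tih_m=mh_m/[2m]$ and, by Corollary \ref{cor:cong}, $\xi(\Theta(z))=(1-Cz^2)/(1-q^{-2}Cz^2)$. So the abelian factor of the quasi $K$-matrix of the $q$-Onsager algebra is
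\[
(\xi\otimes\id)(\cK^0)=\exp\sum_{m\ge1}C^m\Bigl(\frac{m\qn1}{2[2m]}\,h_m^2+\frac{\qn m^2}{[4m]}\,h_{2m}\Bigr).
\]
On a two-dimensional evaluation module, $m\qn1h_m$ has eigenvalues $(1-q^{\mp2m})a^m$, and both give the same value of the exponent. This agrees with \eqref{eq:Ups}, which forces the quasi $K$-matrix to be a scalar on this module.
\end{exam}

\end{document}
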